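\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Exact}{Exact}
\DeclareMathOperator{\Tight}{Tight}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dimf}{dim_F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{Fourier Dimension Estimates for Sets of Exact Approximation Order: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Fourier dimension estimates of Fraser and Wheeler for sets of exact and tight approximation order. One inequality for weighted sums of Fourier coefficients replaces their convolution stability lemma and the induction built on it. The same inequality gives the optimal exponent for measures that are only required to give the set full mass.
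\end{abstract}

\section{Introduction and Background}

\subsection{Hausdorff and Fourier Dimension}

The \textbf{Fourier dimension} $\dimf E$ of a set $E\subset\mathbb{R}$ is the supremum of those $s\in[0,1]$ for which some Borel probability measure $\mu$, whose support is a compact subset of $E$, satisfies
\[|\hat\mu(\xi)|\lesssim(1+|\xi|)^{-s/2}\qquad(\xi\in\mathbb{R}).\]
A second definition in common use asks only that $\mu(E)=1$; the two are compared in \cite{EPS}. Both quantities are at most the Hausdorff dimension of $E$. We use the first definition, so our lower bounds for $\dimf$ hold under either convention.

\subsection{Metric Diophantine Approximation}

Let $\tau>2$, and consider the real numbers $x$ for which $|x-r/q|\le q^{-\tau}$ has infinitely many solutions. Jarn\'ik \cite{Jarnik} and Besicovitch \cite{Besicovitch} proved that they form a set of Hausdorff dimension $2/\tau$, and Kaufman \cite{Kaufman} proved that its Fourier dimension is the same. One reason to seek such results is the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL}, by which positive Fourier dimension forces the presence of normal numbers.

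Kaufman's measure is an infinite product of periodic functions, the $k$th of which is concentrated near fractions with prime denominators of size $M_k$. In the usual accounts \cite{Bluhm,Hambrook}, each $M_k$ is taken so large that the new factor hardly changes the Fourier transform of the product. The difficulty in the problem below is that the scales cannot be chosen so freely.

\subsection{Approximation to Exact Order}

Fix $\theta\in[0,1)$. By a \emph{coprime pair} we mean $(r,q)\in\mathbb{Z}^2$ with $q\ge1$ and $\gcd(r,q)=1$. For $\psi:\mathbb{N}\to(0,\infty)$, the set $\Exact(\psi,\theta)$ consists of those $x$ for which
\[\left|x-\frac{r-\theta}{q}\right|\le\psi(q)\]
holds for infinitely many coprime pairs, but for only finitely many once $\psi$ is replaced by $(1-c)\psi$, for any $c>0$. Bugeaud \cite{Bugeaud} studied its Hausdorff dimension when $\theta=0$. All our approximation functions have a finite order
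\[\lambda(\psi):=-\lim_{q\to\infty}\frac{\log\psi(q)}{\log q}.\]

Throughout the paper, either $\theta=0$ and $\gamma=1$, or $\theta$ is irrational with finite \textbf{Diophantine exponent} $\gamma$. This exponent is the infimum of those $v$ for which $|\theta-m/n|\le n^{-v}$ has only finitely many solutions. In the irrational case $\gamma\ge2$, and for every $\eta>0$ we have
\begin{equation}\label{dioph}
\operatorname{dist}(n\theta,\mathbb{Z})\gtrsim_\eta n^{1-\gamma-\eta}\qquad(n\ge1).
\end{equation}
Our aim is a simple proof of the main theorem of \cite{FW}.

\begin{theorem}[Fraser--Wheeler]\label{exact}
Let $\tau=\lambda(\psi)$ and $\beta=\gamma^{-2}(\tau-1)^2$, and suppose that
\begin{equation}\label{taucondition}
\tau>\frac{2+\gamma^2+\sqrt{(2+\gamma^2)^2-4}}{2}.
\end{equation}
Then
\[\dimf\Exact(\psi,\theta)\ge\frac{2(\beta-\tau)}{\tau(\beta-1)}>0.\]
\end{theorem}

\begin{remark}
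For $\theta=0$ the hypothesis is $\tau>(3+\sqrt5)/2$. Fraser and Wheeler later obtained positive Fourier dimension for smaller $\tau$ in that case, using continued fractions \cite{FW2}.
\end{remark}

We prove Theorem \ref{exact} in the more general form also given in \cite{FW}.

\begin{definition}[Sets of tight approximation order]
Let $0<\psi_2\le\psi_1$. An \textbf{approximant} of $x$ is a coprime pair $(r,q)$ with $|x-(r-\theta)/q|\le\psi_1(q)$. We write $x\in\Tight(\psi_1,\psi_2,\theta)$ if $x$ has infinitely many approximants and, for each $c>0$, only finitely many of them satisfy
\begin{equation}\label{tooclose}
\left|x-\frac{r-\theta}{q}\right|\le\psi_1(q)-c\psi_2(q).
\end{equation}
\end{definition}

From now on $\tau_1=\lambda(\psi_1)$ and $\tau_2=\lambda(\psi_2)$, with $2<\tau_1\le\tau_2$.

\begin{theorem}[Fraser--Wheeler]\label{tight}
If $\beta:=\gamma^{-2}(\tau_1-1)^2>\tau_2$, then
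\[\dimf\Tight(\psi_1,\psi_2,\theta)\ge\alpha:=\frac{2(\beta-\tau_2)}{\tau_2(\beta-1)}>0.\]
\end{theorem}

Since \eqref{taucondition} implies $\beta>\tau>2$, Theorem \ref{exact} is the case $\psi_1=\psi_2=\psi$.

\begin{remark}
We do not need the monotonicity hypotheses of \cite{FW}. The assumption $\tau_1>2$ appears there in the Diophantine lemma. It follows from $\beta>\tau_2$ whenever $\tau_1\ge1$, and only excludes degenerate cases such as $\theta=0$, $\psi_1=\psi_2=q^{-1/10}$, where the set is empty.
\end{remark}

The measure we use is Kaufman's, as adapted by Fraser and Wheeler. The idea of excluding unwanted approximants by taking $M_{k+1}=M_k^b$ with $b<\beta$ is theirs. What we change is the proof of Fourier decay, which occupies most of \cite{FW}. That proof uses a bump function of Ingham type, two lemmas for passing between the line and the torus, a convolution stability lemma with three frequency ranges that are each split further, and an induction carrying three estimates. Here all of this is replaced by Lemma \ref{product}, which treats the whole product and every real frequency at once. It rests on the classical fact, familiar from Beurling algebras, that an $\ell^1$ norm with a submultiplicative weight is submultiplicative under convolution. The proof of Theorem \ref{tight} is complete at the end of Section \ref{sec:measure}.

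He, Li and Wang \cite{HLW} recently found the Fourier dimension of exact approximation sets under the second definition. Their theorem covers all shifts, all non-increasing $\psi$ of lower order $\tau>2$, and systems of linear forms; on the line the value is $2/\tau$. Their measures need not have support inside the set, so their theorem does not contain Theorem \ref{exact}. In Section \ref{sec:full}, which is not needed for the theorems above, we combine their idea of discarding a null set with Lemma \ref{product}.

\begin{theorem}\label{full}
Suppose that $(\tau_1-1)^2>\gamma(\tau_2-1)$, as is the case when $\beta>\tau_2$. For every $0<a<1/\tau_2$ there is a probability measure $\mu$ with $\mu(\Tight(\psi_1,\psi_2,\theta))=1$ and $|\hat\mu(\xi)|\lesssim(1+|\xi|)^{-a}$.
\end{theorem}

For $\psi_1=\psi_2$ this recovers the value $2/\tau$ in the narrower range $\tau>1+\gamma$, without the intersection counts of \cite{HLW}.

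We write $e(x)=e^{2\pi ix}$ and $\hat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$, and likewise for integrable functions on $\mathbb{R}$. For a $1$-periodic function $f$ and $s\in\mathbb{Z}$, we write $\hat f(s)=\int_0^1f(x)e(-sx)\,dx$.

\section{A Diophantine gap lemma}

Distinct approximants of one number have very different denominators. This is the computation behind the Diophantine lemma of \cite{FW}.

\begin{lemma}\label{gap}
Let $1<\kappa<(\tau_1-1)/\gamma$. If $(r,q)$ and $(r',q')$ are distinct approximants of the same number, $q\le q'$, and $q$ is sufficiently large, then $q'>2q^\kappa$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $(\tau_1-1-\eta)/(\gamma+\eta)>\kappa$. For large $q$, the triangle inequality gives
\[D:=|q'r-qr'-(q'-q)\theta|=qq'\left|\frac{r-\theta}{q}-\frac{r'-\theta}{q'}\right|\le qq'\bigl(\psi_1(q)+\psi_1(q')\bigr)\le2q'q^{1-\tau_1+\eta}.\]
If $\theta=0$ or $q=q'$, then $D=|q'r-qr'|\ge1$, because distinct coprime pairs define distinct fractions. Otherwise \eqref{dioph} applies with $n=q'-q$. In both cases $D\gtrsim(q')^{1-\gamma-\eta}$. Hence $(q')^{\gamma+\eta}\gtrsim q^{\tau_1-1-\eta}$, and the claim follows from the choice of $\eta$.
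\end{proof}

\section{A single-scale estimate}

Fix $t>\tau_2$ and $\epsilon>0$. Fix also a smooth function $\phi\ge0$ with compact support in $(0,1)$ and $\int\phi=1$. For large $M$, put $N=M^t$ and let $P$ be the set of primes in $[M,2M)$. By the prime number theorem, $|P|\gtrsim M/\log M$. Define
\[f_M(x)=\frac1{|P|}\sum_{p\in P}\frac Np\sum_{r\in\mathbb{Z}}\phi\left(N\left(x-\frac rp-y_p\right)\right),\qquad y_p=\psi_1(p)-\frac1N-\frac\theta p.\]
This function is smooth, nonnegative and $1$-periodic. Every $x\in\supp f_M$ satisfies
\begin{equation}\label{support}
\psi_1(p)-M^{-t}\le x-\frac{r-\theta}{p}\le\psi_1(p)\qquad\text{for some $p\in P$ and $r\in\mathbb{Z}$}.
\end{equation}
We measure the Fourier coefficients of $f_M$ against the weight
\[w_M(\xi)=(1+|\xi|/M^t)^2.\]

\begin{lemma}\label{single}
For all sufficiently large $M$, we have $\hat f_M(0)=1$ and
\begin{align}
\sup_{s\ne0}\,w_M(s)|\hat f_M(s)|&\le M^{-1+\epsilon},\label{supbound}\\
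\sum_{s\in\mathbb{Z}}w_M(s)|\hat f_M(s)|&\le M^{t-1+\epsilon}.\label{sumbound}
\end{align}
\end{lemma}

\begin{proof}
The sum $\sum_{r=0}^{p-1}e(-sr/p)$ equals $p$ if $p\mid s$ and vanishes otherwise. Therefore
\[\hat f_M(s)=\frac{\hat\phi(s/N)}{|P|}\sum_{p\in P,\ p\mid s}e(-sy_p),\]
and in particular $\hat f_M(0)=1$. An integer $s\ne0$ has at most $\log|s|/\log M\lesssim1+|s|/N$ divisors in $P$. Since $|\hat\phi(u)|\lesssim(1+|u|)^{-5}$, we obtain
\[w_M(s)|\hat f_M(s)|\lesssim\frac{\log M}{M}\,(1+|s|/N)^{-2}\qquad(s\ne0),\]
with a constant independent of $M$. Both bounds follow, because $\sum_{s\ne0}(1+|s|/N)^{-2}\le2N$.
\end{proof}

\section{A Product Lemma}

Fix $b>2$. Take $M_1\ge2$ so large that Lemma \ref{single} holds for all $M\ge M_1$, and put $M_{k+1}=M_k^b$. We abbreviate $f_{M_k}$ and $w_{M_k}$ to $f_k$ and $w_k$, and set
\[g_0=\phi,\qquad g_k=\phi f_1\cdots f_k,\qquad\delta=1-\epsilon-\frac{t-1+\epsilon}{b-1}.\]

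\begin{lemma}\label{product}
There is a constant $C$, depending only on $\phi$, such that
\[w_k(\xi)\,|\hat g_k(\xi)-\hat g_{k-1}(\xi)|\le CM_k^{-\delta}\qquad(k\ge1,\ \xi\in\mathbb{R}).\]
\end{lemma}

\begin{proof}
Expand each periodic factor of $g_k-g_{k-1}=\phi f_1\cdots f_{k-1}(f_k-1)$ in its absolutely convergent Fourier series. Writing $u=\xi-s_1-\dots-s_k$, we get
\[\hat g_k(\xi)-\hat g_{k-1}(\xi)=\sum_{\substack{s_1,\dots,s_k\in\mathbb{Z}\\ s_k\ne0}}\hat\phi(u)\prod_{j=1}^k\hat f_j(s_j).\]
Since $1+|y+z|\le(1+|y|)(1+|z|)$ and $1\le M_j\le M_k$, the weight can be shared among the factors:
\[w_k(\xi)\le(1+|u|)^2\prod_{j=1}^kw_j(s_j).\]
Bound $w_k(s_k)|\hat f_k(s_k)|$ by \eqref{supbound}. As $s_k$ varies, $u$ runs through part of a translate of $\mathbb{Z}$, so the sum of $(1+|u|)^2|\hat\phi(u)|$ over $s_k$ is at most a constant $C=C(\phi)$. Now sum over $s_1,\dots,s_{k-1}$ using \eqref{sumbound}. The result is
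\[w_k(\xi)\,|\hat g_k(\xi)-\hat g_{k-1}(\xi)|\le CM_k^{-1+\epsilon}(M_1\cdots M_{k-1})^{t-1+\epsilon}.\]
Finally, $M_1\cdots M_{k-1}\le M_k^{1/b+1/b^2+\cdots}=M_k^{1/(b-1)}$.
\end{proof}

\section{Construction of the Measure}\label{sec:measure}

Suppose that $\delta>0$. Since $M_k\ge M_1^k$, we may take $M_1$ so large that $C\sum_kM_k^{-\delta}\le1/2$. By Lemma \ref{product} at $\xi=0$, the positive measures $g_k\,dx$ on $[0,1]$ then have masses in $[1/2,3/2]$. A subsequence converges weakly to a nonzero measure $\mu$, and
\begin{equation}\label{limit}
\supp\mu\subset K:=\supp\phi\cap\bigcap_{k\ge1}\supp f_k,\qquad|\hat\mu(\xi)|\le|\hat\phi(\xi)|+C\sum_{k\ge1}\frac{M_k^{-\delta}}{w_k(\xi)}.
\end{equation}
Let $0<a<\delta/t$. Then $a<1$, so $(1+|\xi|)^a\le M_k^{ta}w_k(\xi)$. Consequently
\begin{equation}\label{decay}
\sup_{\xi\in\mathbb{R}}\,(1+|\xi|)^a|\hat\mu(\xi)|\lesssim1+\sum_{k\ge1}M_k^{ta-\delta}<\infty.
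\end{equation}

It remains to examine the points of the compact set $K$. For $x\in K$, let $(r_k,p_k)$ be a pair given by \eqref{support} at scale $M_k$. Call an approximant of $x$ \emph{extra} if it is not one of these pairs.

\begin{lemma}\label{points}
Let $x\in K$. Then $(r_k,p_k)$ is an approximant of $x$ for all large $k$. If $x$ has only finitely many extra approximants, then $x\in\Tight(\psi_1,\psi_2,\theta)$.
\end{lemma}

\begin{proof}
We have $r_k/p_k\to x\in(0,1)$. Thus $0<r_k<p_k$ for large $k$, and the pair is coprime because $p_k$ is prime. Since $t>\tau_2$, we have $M_k^{-t}=o(\psi_2(p_k))$. So for each $c>0$ and all large $k$, \eqref{support} and $\psi_2\le\psi_1$ give
\[\psi_1(p_k)-c\psi_2(p_k)<\left|x-\frac{r_k-\theta}{p_k}\right|\le\psi_1(p_k).\]
These pairs are therefore approximants that fail \eqref{tooclose}, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
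Let $0<a<\alpha/2$. As $t\to\tau_2$, $b\to\beta$ and $\epsilon\to0$, we have
\[\frac\delta t\to\frac1{\tau_2}\left(1-\frac{\tau_2-1}{\beta-1}\right)=\frac\alpha2.\]
So we can choose $t>\tau_2$, $2<b<\beta$ and $\epsilon>0$ with $a<\delta/t$. By \eqref{limit} and \eqref{decay}, $\dimf K\ge2a$.

Put $\kappa=\sqrt b<(\tau_1-1)/\gamma$, and let $x\in K$. Suppose that $(r,q)$ is an extra approximant of $x$ with $q$ large. Then $p_k\le q<p_{k+1}$ for some large $k$, and two applications of Lemma \ref{gap} give
\[p_{k+1}>2q^\kappa>2p_k^{\kappa^2}\ge2M_k^b=2M_{k+1},\]
which is false. Thus the extra approximants have bounded denominators, and so are finite in number. By Lemma \ref{points}, $K\subset\Tight(\psi_1,\psi_2,\theta)$. Letting $a\to\alpha/2$ finishes the proof.
\end{proof}

\section{Measures of full mass}\label{sec:full}

Nothing in \eqref{decay} requires $b<\beta$, and the decay improves as $b$ grows. For large $b$ some points of $K$ may have infinitely many extra approximants, but \eqref{limit} shows that they form a $\mu$-null set.

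\begin{proof}[Proof of Theorem \ref{full}]
The hypothesis says that $(\tau_1-1)/\gamma>(\tau_2-1)/(\tau_1-1)$, and the right side is at least $1$. So we can choose $1<\kappa<(\tau_1-1)/\gamma$, $2<\sigma<\tau_1$ and $\tau_2<t<1/a$ with $\kappa(\sigma-1)>t-1$. Since $\delta\to1$ as $b\to\infty$ and $\epsilon\to0$, we can then arrange that
\begin{equation}\label{deltalarge}
\delta>\max\{ta,\ 1/\kappa,\ t-\kappa(\sigma-1)\}.
\end{equation}
By \eqref{decay}, the measure $\mu$ of Section \ref{sec:measure} has the required decay.

Let $S$ be the set of positive integers lying in none of the intervals $[M_k^{1/\kappa},M_k^\kappa]$, and let
\[A_q=\{x:|x-(r-\theta)/q|\le q^{-\sigma}\text{ for some }r\in\mathbb{Z}\}.\]
Let $x\in K$. Every extra approximant $(r,q)$ of $x$ with $q$ large has $x\in A_q$ and $q\in S$. Indeed, Lemma \ref{gap}, applied to $(r,q)$ and $(r_k,p_k)$, excludes $q$ from the $k$th interval for all $k\ge k_0(x)$, and the other intervals have bounded union. By Lemma \ref{points} and the Borel--Cantelli lemma, it suffices to prove that $\sum_{q\in S}\mu(A_q)<\infty$.

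Fix a smooth compactly supported function $\Phi\ge\mathbf{1}_{[-1,1]}$. Then
\[\mathbf{1}_{A_q}(x)\le\sum_{r\in\mathbb{Z}}\Phi\left(q^\sigma\left(x-\frac{r-\theta}{q}\right)\right)=\sum_{l\in\mathbb{Z}}c_l\,e(lqx),\qquad|c_l|=q^{1-\sigma}|\hat\Phi(lq^{1-\sigma})|.\]
Uniformly in $q$ we have $|c_l|\lesssim q^{1-\sigma}$ and $\sum_l|c_l|\lesssim1$. Also $\sum_lw_k(lq)^{-1}\le1+2M_k^t/q$. Hence \eqref{limit} gives
\[\mu(A_q)\le\sum_{l\in\mathbb{Z}}|c_l|\,|\hat\mu(-lq)|\lesssim q^{1-\sigma}+\sum_{k\ge1}M_k^{-\delta}\min\{1,M_k^tq^{-\sigma}\}.\]
Sum over $q\in S$, using the first entry of the minimum when $q<M_k^{1/\kappa}$ and the second when $q>M_k^\kappa$. This gives
\[\sum_{q\in S}\mu(A_q)\lesssim1+\sum_{k\ge1}M_k^{-\delta}\left(M_k^{1/\kappa}+M_k^{t-\kappa(\sigma-1)}\right),\]
which is finite by \eqref{deltalarge}. Normalizing $\mu$ completes the proof.
\end{proof}

\begin{remark}
The threshold $1/\tau_2$ is optimal. Taking $c=1$ in \eqref{tooclose} shows that each point of $\Tight(\psi_1,\psi_2,\theta)\cap[0,1]$ lies, for infinitely many $q$, in one of $O(q)$ intervals of length $\psi_2(q)$. Since $\sum_qq\psi_2(q)^s<\infty$ for $s>2/\tau_2$, the Hausdorff dimension of the set is at most $2/\tau_2$. Baker and Ward \cite{BW} study the Hausdorff dimension of closely related homogeneous sets.
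\end{remark}

\end{document}
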